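\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\brF}{\breve{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\title[Intersections of affine Deligne-Lusztig varieties]{Nonemptiness of intersections of two affine Deligne-Lusztig varieties detects the local field}
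\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether a single affine Deligne-Lusztig variety is nonempty is a combinatorial question, and the answer is the same over all local fields. We show that this fails once the relative position is prescribed for the Frobenius and also for its cube. For Weil restrictions of $\GL_d$ and $b=1$, at hyperspecial or Iwahori level, the resulting intersections of two affine Deligne-Lusztig varieties realize the Greenberg transforms of all affine schemes of finite type over $\bbZ$, up to perfectly smooth equivalence. As an application, there is a pair of Hodge points whose $n$-th multiple occurs exactly over the extensions of $\bbQ_p$ with ramification index $n$. We also find numerical invariants that occur for local shtukas of slope $1/2$ but not for supersingular $p$-divisible groups.
\end{abstract}

\maketitle
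\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a nonarchimedean local field with uniformizer $\varpi$. Let $\brF$ be the completion of its maximal unramified extension, with ring of integers $\calO$ and Frobenius $\sigma$. Affine Deligne-Lusztig varieties \cite{Ra05} parametrize the lattices, or lattice chains, in an isocrystal that have a given position relative to their Frobenius image. They describe isogeny classes in the reductions of Shimura varieties when $F=\bbQ_p$, and in moduli spaces of shtukas when $F=\bbF_p(\!(t)\!)$. The first question about them is when they are nonempty.

\subsubsection{Mazur's inequality}
At hyperspecial level the relative position is the Hodge point. Nonemptiness is then equivalent to Mazur's inequality between the Hodge and Newton points, together with the equality of Kottwitz invariants (\cite{RR96}, \cite{KR03}, \cite{Gashi}, \cite{He14}).

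\subsubsection{Iwahori level}
Here the relative position is an element of the Iwahori-Weyl group. In the basic case, G\"ortz, He and Nie \cite{GHN} showed that all obstructions come from Levi subgroups. Lim \cite{Lim} proposed an explicit test in terms of $\sigma$-supports and proved it with finitely many exceptions, and Schremmer \cite{Sch} proved it in general. For any isocrystal, He's reduction method (\cite{He14}, \cite{He18}) expresses nonemptiness and dimension through class polynomials of the affine Hecke algebra.

The field $F$ appears in none of these answers. This is why computations over $\bbF_p(\!(t)\!)$ have been such a reliable guide to Shimura varieties. In this paper we ask how far this independence extends.

\subsection{Prescribing a second relative position}
The Hodge and Newton polygons of a crystal $(\Lambda,\varphi)$ are the two ends of a sequence. Indeed, the Hodge polygon of $\varphi^k$, divided by $k$, converges to the Newton polygon (\cite[\S1.4]{Katz}). It is natural to refine the nonemptiness problem by prescribing one more term of this sequence.

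Let $E/F$ be unramified of degree $R$ and let $G=\Res_{E/F}\GL_d$, so that $G(\brF)=\GL_d(\brF)^R$. Let $K=\GL_d(\calO)$, and let $I\subset K$ consist of the matrices that are upper triangular modulo $\varpi$. For $P\in\{K,I\}$ put $\Fl_P=\GL_d(\brF)/P$, viewed as a perfect ind-scheme (\cite{Zhu}, \cite{BS}). Relative position is a map
\[\inv:\Fl_P\times\Fl_P\to W_P:=P\backslash\GL_d(\brF)/P.\]
The set $W_P$ does not depend on $F$. It is the set of dominant cocharacters if $P=K$, and the Iwahori-Weyl group if $P=I$. For $b\in G(\brF)$ and $x\in W_P^R$, put
\[X^{(k)}_x(b)=\{z\in\Fl_P^R:\inv(z,(b\sigma)^kz)=x\}.\]
For $k=1$ this is the single affine Deligne-Lusztig variety $X_x(b)$. In general it is a single affine Deligne-Lusztig variety over the unramified extension of $F$ of degree $k$. We study
\[X_{x,y}:=X_x(1)\cap X^{(3)}_y(1).\]
The group $J=G(F)$ acts on it.

\subsection{Main theorem}
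For a scheme $V$ of finite type over $\bbZ$, let $\Gr_n(V)$ be the perfect Greenberg transform of $V\otimes\calO/\varpi^n$. It is a perfect scheme over the residue field of $\calO$, and its set of points is $V(\calO/\varpi^n)$.

\begin{thm}\label{main}
Let $V$ be an affine scheme of finite type over $\bbZ$ and let $P\in\{K,I\}$. There are integers $d,R$ and elements $x_n,y_n\in W_P^R$ for $n\ge1$ such that, for every local field $F$,
\[X_{x_n,y_n}\neq\emptyset\quad\text{if and only if}\quad V(\calO/\varpi^n)\neq\emptyset.\]
In addition, the following hold.
\begin{enumerate}
\item There are perfectly smooth surjections $X_{x_n,y_n}\leftarrow Z\to\Gr_n(V)$. They identify the $J$-orbits of irreducible (resp.\ connected) components of $X_{x_n,y_n}$ with the irreducible (resp.\ connected) components of $\Gr_n(V)$.
\item If $P=K$, then $x_n=nx_1$ and $y_n=ny_1$.
\end{enumerate}
\end{thm}

The input of the problem is a list of Weyl group elements or of polygons, and the isocrystal is trivial. Nevertheless the answer encodes arbitrary polynomial equations over $\calO/\varpi^n$. So neither Mazur's inequality nor the criteria of \cite{GHN} and \cite{Lim} can be extended to a field-independent criterion for $X_{x,y}$. Taking $n=1$ in (1) gives Murphy's law: every singularity of finite type over $\bbF_p$ occurs on some $X_{x,y}$, up to perfection and smooth equivalence.

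\subsection{New ideas and sketch of proof}
Encoding equations by points and lines goes back to von Staudt, and it underlies the universality theorems of Mn\"ev \cite{Mnev}, Lafforgue \cite{Laf} and Vakil \cite{Vakil}. Lemma \ref{encode} is a matrix form of this construction, in the spirit of \cite{BB}. If the relative positions of all iterates of Frobenius were prescribed, one could impose point-line incidences directly. With only two iterates all conditions are local. In fact, the pairs $(x,y)$ that we construct occur over every $F$ for some $b$ (Remark \ref{someb}). The equations come from the requirement that $b$ be basic.

A point of $X_{x,y}$ is a Frobenius-periodic sequence $(L_i)$ in $\Fl_P$ in which $\inv(L_i,L_{i+1})$ and $\inv(L_i,L_{i+3})$ are given. We read it as a moving triple of points. The first observation is that three points can carry a basis of $\brF^d$, up to scaling and to any chosen precision, and can let one chosen elementary transformation act on it. The Frobenius thus becomes a product of elementary matrices with unknown entries, followed by a monomial matrix (Proposition \ref{tube}).

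The second observation is that, for a suitable monomial matrix, such a product is basic exactly when a whole block of its entries vanishes modulo $\varpi^n$ (Proposition \ref{newton}). The proof uses a Frobenius-twisted version of the feedback identity of linear control theory. We choose the elementary matrices so that the vanishing of this block defines $V$.

\subsection{Applications and open questions}

\subsubsection{Dependence on the local field}

\begin{cor}\label{field}
Let $P=K$ and let $p$ be a prime.
\begin{enumerate}
\item There is a pair $(x,y)$ such that $X_{nx,ny}\neq\emptyset$ if and only if $F$ is an extension of $\bbQ_p$ of ramification index $n$. In particular, $X_{x,y}$ is nonempty over $\bbQ_p$ and empty over $\bbF_p(\!(t)\!)$.
\item There is a pair for which $X_{x,y}$ is empty over $\bbQ_p$ and nonempty over $\bbF_p(\!(t)\!)$.
\item For every finite or cofinite set of primes, there is a pair for which $X_{x,y}\neq\emptyset$ exactly when the residue characteristic lies in that set.
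\item The set of all $(d,R,x,y)$ with $X_{x,y}\neq\emptyset$ determines the field $\brF$ up to isomorphism.
\end{enumerate}
The same holds for $P=I$, with a sequence of pairs in place of $(nx,ny)$ in (1).
\end{cor}

We do not know of an earlier nonemptiness problem for affine Deligne-Lusztig varieties with purely combinatorial input whose answers in mixed and equal characteristic differ.

\subsubsection{Supersingular $p$-divisible groups}
By a \emph{supersingular module} we mean a finite free $\calO$-module $M=\bigoplus_{i\in\bbZ/R}M_i$ with a $\sigma$-linear map $\varphi$ of degree one that is isoclinic of slope $1/2$ and satisfies $\varpi M\subset\varphi M\subset M$. For $F=\bbQ_p$, these are the Dieudonn\'e modules of supersingular $p$-divisible groups with an action of $\calO_E$. The quotient $M/\varphi^kM$ then corresponds to the kernel of the $k$-th iterate of Frobenius. For $F=\bbF_p(\!(t)\!)$ they are minuscule local shtukas.

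\begin{cor}\label{pdiv}
Let $V$ be as above and $n\ge1$. There are integers $d,R,k$ and partitions $\alpha_i,\beta_i$ for $i\in\bbZ/R$ with the following property for every $F$. A supersingular module of rank $dR$, such that the $i$-th graded pieces of $M/\varphi^kM$ and $M/\varphi^{3k}M$ have elementary divisors $\alpha_i$ and $\beta_i$ for all $i$, exists if and only if $V(\calO/\varpi^n)\neq\emptyset$.
\end{cor}

For $V=\Spec\bbF_p$ and $n=2$, these invariants occur for local shtukas and not for $p$-divisible groups.

\subsubsection{Open questions}
Our construction needs both $d$ and $R$ to be large. We do not know whether Theorem \ref{main} holds with $R=1$, or with the square of Frobenius in place of the cube. Our results also leave open whether finer invariants of a single $X_x(b)$, such as its closure relations, can distinguish $\bbQ_p$ from $\bbF_p(\!(t)\!)$.

\subsection{Organization}
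In \S2 we rewrite $X_{x,y}$ in terms of sequences and recall when a point is determined by two others. In \S3 we encode equations in a Newton condition. In \S4 we construct $(x,y)$ and prove Theorem \ref{main}. The corollaries are proved in \S5.

\section{Basics on relative positions}

Let $v$ be the valuation of $\brF$ with $v(\varpi)=1$, and put $\rho=\sigma^R$. We write $K_l\subset K$ for the principal congruence subgroup of level $l$ and $T\subset K$ for the diagonal matrices. We write $u_{ab}(t)$ for the elementary matrix with entry $t$ in position $(a,b)$. The standard bases of $\bbZ^d$ and $\brF^d$ are both denoted by $e_1,\dots,e_d$. For $c\in\bbZ^d$, put $[c]=\varpi^cP\in\Fl_P$. The stabilizer of $[c]$ consists of the matrices $h$ with unit determinant such that
\begin{equation}\label{stab}
v(h_{ij})\ge c_i-c_j+\epsilon_{ij}\quad\text{for all }i,j,
\end{equation}
where $\epsilon_{ij}=1$ if $P=I$ and $i>j$, and $\epsilon_{ij}=0$ otherwise.

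\subsection{Periodic sequences}
The Frobenius of $\Fl_P^R$ is given by $(\sigma z)_i=\sigma(z_{i-1})$, with indices modulo $R$. Put $L_i=\sigma^i(z_{-i})$ for $i\in\bbZ$. Then $\inv(L_i,L_{i+k})$ is the component of $\inv(z,\sigma^kz)$ of index $-i$. After renumbering the components of $x$ and $y$ as $x(i)$ and $y(i)$, we obtain
\begin{equation}\label{seq}
X_{x,y}=\left\{(L_i)_{i\in\bbZ}:\ \begin{array}{l}L_{i+R}=\rho(L_i),\\ \inv(L_i,L_{i+1})=x(i),\ \inv(L_i,L_{i+3})=y(i)\end{array}\right\}.
\end{equation}
The group $J=\GL_d(\brF)^\rho$ acts diagonally.

\subsection{Pinned points}

\begin{defn}
A point $C\in\Fl_P$ is \emph{pinned} by $(A,B)$ if it is the only point $C'$ with $\inv(A,C')=\inv(A,C)$ and $\inv(C',B)=\inv(C,B)$.
\end{defn}

This notion is invariant under $\GL_d(\brF)$. An element that fixes $A$ and $B$ fixes every point pinned by them. Put $\delta=(d,d-1,\dots,1)$.

\begin{lem}\label{pin}
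\begin{enumerate}
\item If $a-c$ and $c-b$ lie in a common closed Weyl chamber, then $[c]$ is pinned by $([a],[b])$.
\item Let $w$ be in the Iwahori-Weyl group. Then $wP$ is pinned by $([\ell\delta],[-\ell\delta])$ for all $\ell$ beyond a bound independent of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=K$. The convolution map for two dominant cocharacters is bijective over the orbit of their sum. This is (1), and (2) is a special case.

Let $P=I$. The map $Iw_1I\times^IIw_2I\to Iw_1w_2I$ is bijective when the lengths add. In (1) they add because the length of translations is linear on each closed chamber. In (2) they add because, for large $\ell$, no wall separates the alcove of $w$ from both of the other two alcoves.
\end{proof}

\section{Equations as a Newton condition}

Write $d=m+r$ with $m,r\ge1$. The \emph{corner} of a $d\times d$ matrix is its lower left $r\times m$ block. A position $(a,b)$ is \emph{allowed} if
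\[a>m\ge b\text{ and }r\mid b,\qquad\text{or}\qquad m<a<b.\]
A matrix is \emph{allowed} if its diagonal entries are units and its other nonzero entries are in allowed positions. Products of allowed matrices are allowed.

\subsection{Products of elementary matrices}

\begin{lem}\label{encode}
Let $V$ be affine of finite type over $\bbZ$. There are $m,r$ and allowed positions $(a_1,b_1),\dots,(a_s,b_s)$ such that the $\bbZ$-scheme
\[W=\{(t_j)\in\bbG_m^s:\text{the corner of }u_{a_1b_1}(t_1)\cdots u_{a_sb_s}(t_s)\text{ is zero}\}\]
has a smooth surjection onto $V$ with geometrically irreducible fibers.
\end{lem}

\begin{proof}
After adding variables, we may assume that $V$ is defined by $\xi_0=1$ and by equations of the forms $\xi_a-\xi_b=\xi_c$ and $\xi_a\xi_b=\xi_c$.

A \emph{point} will be a column vector of length three and a \emph{line} a row vector of length three. They are incident if their product is zero. Each vector has a shape, in which $\bullet$ denotes a unit and $*$ an arbitrary entry. Let $W_0$ be the scheme of the following configurations.
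\begin{itemize}
\item There are a point $O=(\bullet,\bullet,\bullet)$, a line $\Delta=(\bullet,\bullet,0)$ through $O$, and a point $\infty=(\bullet,\bullet,0)$ on $\Delta$.
\item For each variable $\xi_a$ there are lines $X_a=(\bullet,0,*)$ and $Y_a=(0,\bullet,*)$, and a point $(*,*,\bullet)$ on $X_a$, $Y_a$ and $\Delta$. The line $X_0$ passes through $O$.
\item For each equation $\xi_a-\xi_b=\xi_c$ there are a point $(*,*,\bullet)$ on $X_a$ and $Y_b$, a point $(*,0,\bullet)$ on $X_c$, and a line $(\bullet,\bullet,*)$ through these two points and $\infty$.
\item For each equation $\xi_a\xi_b=\xi_c$ there are a point $(*,*,\bullet)$ on $X_0$ and $Y_b$, a point $(*,*,\bullet)$ on $X_a$ and $Y_c$, and a line $(*,\bullet,0)$ through these two points.
\end{itemize}
Over any ring, rescale the three coordinates so that $O=(1,1,1)$, and work in the affine plane where the third coordinate is $1$. Then $\Delta$ is the diagonal. The lines $X_a$ and $Y_a$ are the vertical and horizontal lines through a point $(\xi_a,\xi_a)$, and $\xi_0=1$. The third item says that $(\xi_a,\xi_b)$ and $(\xi_c,0)$ lie on a line of slope one. The fourth says that $(1,\xi_b)$ and $(\xi_a,\xi_c)$ lie on a line through the origin. These are the equations of $V$. Every vector other than $O$ is determined up to a unit by the $\xi_a$, so $W_0$ is the product of $V$ and a split torus.

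Let $r-3$ be the number of lines, and let $m$ be $r$ times the number of points. Define three $d\times d$ matrices, with all unmentioned entries zero.
\begin{itemize}
\item The matrix $\Pi$ has the points in the last three rows and in the columns $r,2r,\dots,m$.
\item The matrix $\Lambda$ has the lines in the last three columns and in the rows $m+1,\dots,d-3$.
\item The matrix $\Sigma$ has arbitrary entries in the columns $r,2r,\dots,m$ of the corner, except for a zero at each position (line, point) where an incidence is required.
\end{itemize}
The corner of $(1+\Sigma)(1+\Lambda)(1+\Pi)$ equals that of $\Sigma+\Lambda\Pi+\Pi$. Its vanishing imposes the incidences and determines $\Sigma$, so it defines $W_0$.

Each of the three factors is a product of commuting elementary matrices in allowed positions. Write each arbitrary entry as a sum of two units, so that it contributes two such matrices. The addition map $\bbG_m^2\to\mathbb A^1$ is smooth and surjective with geometrically irreducible fibers, and the lemma follows.
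\end{proof}

\subsection{A test for being basic}
Fix $N\ge1$. Let $\tau$ be the monomial matrix given by
\[\tau e_m=\varpi^Ne_{m+1},\qquad\tau e_d=\varpi^{-N}e_1,\qquad\tau e_i=e_{i+1}\quad(i\neq m,d).\]
Let $K'$ be the stabilizer of the lattice $\varpi^{-N}\calO^m\oplus\calO^r$. Then $\tau\in K'$.

\begin{prop}\label{newton}
Let $h\in K$ be allowed modulo $\varpi^N$. The following are equivalent.
\begin{enumerate}
\item We have $h\tau=g^{-1}\rho(g)$ for some $g\in\GL_d(\brF)$.
\item The corner of $h$ is zero modulo $\varpi^N$.
\item We have $h\tau\in K'$.
\end{enumerate}
\end{prop}

The proof uses the following lemma.

\begin{lem}\label{feedback}
Let $\psi$ be a $\rho$-linear endomorphism of $\brF^d$, let $\beta$ be a vector and let $\gamma$ be a linear form. Put $\varphi(z)=\psi(z)+\rho(\gamma(z))\beta$. If the nonnegative powers of $\psi$ and of $\varphi$ are bounded, then $\gamma(\psi^t\beta)\in\calO$ for all $t\ge0$.
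\end{lem}

\begin{proof}
Put $a_j=\gamma(\psi^{j-1}\beta)$ and $b_j=\gamma(\varphi^{j-1}\beta)$ for $j\ge1$. Induction gives
\[\varphi^j\beta=\psi^j\beta+\sum_{i=1}^j\psi^{j-i}\big(\rho(b_i)\beta\big),\qquad\text{hence}\qquad b_j=a_j+\sum_{i=1}^{j-1}a_{j-i}\,\rho^{j-i}(b_i).\]
In the ring of power series in a variable $\zeta$ with $\zeta a=\rho(a)\zeta$, this reads
\[\Big(1-\sum_j a_j\zeta^j\Big)\Big(1+\sum_j b_j\zeta^j\Big)=1.\]
Both factors have bounded coefficients. For such series the minimal valuation of a coefficient is additive in products, because the twisted power series ring over the residue field is a domain. This minimum is at most $0$ for each factor, so it equals $0$ for both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{newton}]
An element of $K$ lies in $K'$ exactly when its corner is divisible by $\varpi^N$. So (2) and (3) are equivalent. Lang's theorem for $K'$ shows that (3) implies (1).

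Assume (1). Then $\varphi=h\tau\rho$ is conjugate to $\rho$, so its powers are bounded. Let $\tau_0$ agree with $\tau$ on $e_1,\dots,e_{d-1}$ and kill $e_d$. The operator $\psi=h\tau_0\rho$ preserves $\calO^d$. Lemma \ref{feedback} applies with $\beta=he_1$ and $\gamma(z)=\varpi^{-N}z_d$. It shows that, for every $t\ge0$, the last coordinate of
\begin{equation}\label{walk}
\psi^t\beta=h\,\tau_0\,\rho(h)\,\tau_0\cdots\tau_0\,\rho^t(h)\,e_1
\end{equation}
is divisible by $\varpi^N$.

Let $i$ be the minimal valuation of an entry in the corner of $h$, and suppose that $i<N$. Expand the last coordinate of \eqref{walk} as a sum over walks from the index $1$ to the index $d$. Each walk must cross from $\{1,\dots,m\}$ to $\{m+1,\dots,d\}$, through the corner of $h$ or through the entry $\varpi^N$ of $\tau_0$. So a walk contributes modulo $\varpi^{i+1}$ only if it crosses at a position $(a,c)$ with $v(h_{ac})=i$ and all its other steps have unit coefficients.

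Since $h$ is allowed modulo $\varpi$, the $h$-steps before the crossing keep the index fixed, and those after it do not increase the index. Each $\tau_0$-step increases the index by one. Hence such a walk has $t\ge(c-1)+(d-a)$, and exactly one walk through $(a,c)$ attains equality.

The numbers $c-a$ are distinct for distinct positions $(a,c)$ as above, because $r\mid c$ and $m<a\le m+r$. Choose the position with $c-a$ minimal and put $t=(c-1)+(d-a)$. Exactly one walk then contributes, so the last coordinate of \eqref{walk} has valuation $i<N$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

\subsection{One elementary transformation}

\begin{lem}\label{gate}
Let $a\neq b$ and $0\le f<N$. There are points $C,D,Q,S$ of the form $[c]$, with cocharacters independent of $F$, such that the stabilizer $H$ of $(C,D)$ has the following properties.
\begin{enumerate}
\item We have $u_{ab}(\varpi^f\calO)T\subset H\subset u_{ab}(\varpi^f\calO)TK_{2N}$.
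\item For $h\in H$, the equality $\inv(Q,hQ)=\inv(Q,u_{ab}(\varpi^f)Q)$ holds if and only if $v(h_{ab})=f$.
\item The points $C$ and $Q$ are pinned by $(S,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $c\in\bbZ^d$ with $c_a-c_b=f-\epsilon_{ab}$ and with $|c_i-c_j|\ge5N$ for all other pairs of distinct indices. Put
\[c'=-c+3Ne_b,\qquad C=[c],\qquad D=[c'],\qquad Q=[Ne_a].\]
By \eqref{stab}, the lower bound on $v(h_{ij})$ for $h\in H$ is $f$ in position $(a,b)$ and at least $2N$ in every other off-diagonal position. This proves (1).

The group $TK_{2N}$ fixes $Q$. So $hQ=u_{ab}(t)Q$ with $v(t)=v(h_{ab})$. Conjugation by $T$ shows that $\inv(Q,u_{ab}(t)Q)$ depends only on $v(t)$. Its image in $W_K$ is $(N-v(t),0,\dots,0,v(t)-N)$ if $v(t)<N$, and is zero otherwise. This proves (2).

The vectors $c-c'$ and $Ne_a-c'$ lie in the same open Weyl chamber. Indeed, in both of them the $a$-th coordinate exceeds the $b$-th, and every other pair of coordinates is ordered as in $c$. By Lemma \ref{pin}(1), the point $S=[\ell(c-c')]$ satisfies (3) for large $\ell$.
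\end{proof}

\subsection{Construction of $x$ and $y$}\label{constr}
Fix $N$, positions $(a_j,b_j)$ and integers $0\le f_j<N$ for $1\le j\le s$. Let $C_j,D_j,Q_j,S_j$ and $H_j$ be given by Lemma \ref{gate}, and put
\[\calG_j=\{h\in H_j:v(h_{a_jb_j})=f_j\}.\]
We add an index $j=s+1$ with $C_j=Q_j=S_j=[5N\delta]$ and $D_j=[-5N\delta]$. Let $\calG_{s+1}$ be the stabilizer of these two points, so that $T\subset\calG_{s+1}\subset TK_{2N}$. Define
\[(C_j',D_j',Q_j',S_j')=\begin{cases}(C_j,D_j,Q_j,S_j)&\text{if }j\le s,\\ \tau^{-1}(C_j,D_j,Q_j,S_j)&\text{if }j=s+1.\end{cases}\]
By Lemma \ref{pin}(2), we can choose $A=[\ell\delta]$ and $B=[-\ell\delta]$ that pin all these points. Let $H_\infty$ be the stabilizer of $(A,B)$. It is a connected open subgroup of $K$.

Put $R=48(s+1)$ and
\[Y=\left\{(g_0,\dots,g_s)\in\GL_d(\brF)^{s+1}:\ \begin{array}{l}g_{j-1}^{-1}g_j\in\calG_j\text{ for }1\le j\le s,\\ g_s^{-1}\rho(g_0)\in\calG_{s+1}\tau\end{array}\right\}.\]

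\begin{prop}\label{tube}
There are $x,y\in W_P^R$, independent of $F$, and a $J$-equivariant map $Y\to X_{x,y}$ that is a torsor under $H_\infty^{s+1}$.
\end{prop}

\begin{proof}
Put $g_{s+1}=\rho(g_0)$. For $j=1,\dots,s+1$ consider the following eight triples, read row by row:
\[\begin{array}{llll}
g_{j-1}(A,B,D_j),&g_{j-1}(A,S_j,D_j),&g_{j-1}(Q_j,S_j,D_j),&g_{j-1}(Q_j,C_j,D_j),\\
g_j(Q_j',C_j',D_j'),&g_j(Q_j',S_j',D_j'),&g_j(A,S_j',D_j'),&g_j(A,B,D_j').
\end{array}\]
Write each triple twice in succession and concatenate. This gives $R$ points $L_0,\dots,L_{R-1}$, which we extend by $L_{i+R}=\rho(L_i)$.

For an element of $Y$ we have $g_{j-1}(C_j,D_j)=g_j(C_j',D_j')$. So consecutive triples differ in at most one entry. Prescribing $\inv(L_i,L_{i+1})$ and $\inv(L_i,L_{i+3})$ therefore amounts to the following:
\begin{itemize}
\item[(a)] the two copies of each triple agree;
\item[(b)] the relative positions within each triple are given;
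\item[(c)] the position of each entry relative to the same entry of the next triple is given.
\end{itemize}
With one exception for each $j\le s$, these are relative positions of two fixed points $wP$ and $w'P$, with $w,w'$ in the Iwahori-Weyl group. The exception is $\inv(g_{j-1}Q_j,g_jQ_j)$, which equals $\inv(Q_j,u_{a_jb_j}(\varpi^{f_j})Q_j)$. This is the class of the reflection in a fixed affine root. We define $x$ and $y$ by these values, whether or not $Y$ is empty. They do not depend on $F$, and \eqref{seq} gives a map $Y\to X_{x,y}$.

Conversely, let $(L_i)\in X_{x,y}$, and cut it into triples as above. For $0\le j\le s$, the first triple of group $j+1$ begins with two points in position $\inv(A,B)$. They equal $g_j(A,B)$ for some $g_j$, unique up to $H_\infty$. By periodicity, $g_{s+1}=\rho(g_0)$ has the same property for the next group.

We now identify the triples of group $j$, using (b) and (c) and omitting the factor $g_{j-1}$.
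\begin{itemize}
\item The last entry of the first triple is $D_j$, since $D_j$ is pinned by $(A,B)$.
\item The new entry of the second triple has given positions relative to $A$ and to the entry $B$ that it replaces. So it is $S_j$.
\item The new entry of the third triple is $Q_j$, since $Q_j$ is pinned by $(S_j,D_j)$.
\item The new entry of the fourth triple has given positions relative to $D_j$ and to the entry $S_j$ that it replaces. So it is $C_j$.
\end{itemize}
The eighth triple begins with $g_j(A,B)$. The same argument, run backwards, identifies the eighth, seventh, sixth and fifth triples.

Compare the fourth and fifth triples. Their last two entries agree, so $g_{j-1}(C_j,D_j)=g_j(C_j',D_j')$. For $j=s+1$ this says that $g_s^{-1}\rho(g_0)\in\calG_{s+1}\tau$. For $j\le s$ it says that $g_{j-1}^{-1}g_j\in H_j$. The relative position of the first entries then gives $g_{j-1}^{-1}g_j\in\calG_j$, by Lemma \ref{gate}(2).

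Hence $Y$ is the space of choices of $(g_0,\dots,g_s)$ over $X_{x,y}$. It is pulled back from the $H_\infty$-torsor $g\mapsto g(A,B)$ over the space of pairs in position $\inv(A,B)$.
\end{proof}

\begin{rem}\label{scale}
Let $P=K$. Multiplying $N$, the $f_j$ and all the chosen cocharacters by $n$ gives valid choices again. This replaces $(x,y)$ by $(nx,ny)$.
\end{rem}

\begin{rem}\label{someb}
Any elements $h_j\in\calG_j$ give a sequence with the relative positions $x$ and $y$ that is periodic under $h_1\cdots h_{s+1}\tau\rho$. So, over every $F$, the intersection $X_x(b)\cap X_y^{(3)}(b)$ is nonempty for some $b$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
Take the positions $(a_j,b_j)$ from Lemma \ref{encode}, and apply \S\ref{constr} with $N=n$ and all $f_j=0$. Let $(x_n,y_n)$ be the resulting pair, and write $X=X_{x_n,y_n}$. By Remark \ref{scale}, we can arrange that (2) holds.

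For $(h_j)\in\prod_{j=1}^{s+1}\calG_j$, put $h=h_1\cdots h_{s+1}$. This matrix lies in $K$ and is allowed modulo $\varpi^n$. Let $\calN\subset\prod_j\calG_j$ be the locus where its corner vanishes modulo $\varpi^n$. An element of $Y$ is the same as a tuple $(g_0,(h_j))$ with $g_0^{-1}\rho(g_0)=h\tau$. By Proposition \ref{newton}, the image of $Y$ in $\prod_j\calG_j$ is exactly $\calN$.

Modulo $\varpi^n$, each $h_j$ with $j\le s$ is uniquely $u_{a_jb_j}(t_j)$ times a diagonal matrix, where $t_j$ is a unit, and $h_{s+1}$ is diagonal. Moving the diagonal factors to the right only rescales the $t_j$. So the reduction of $\calN$ modulo $\varpi^n$ is $\Gr_n(W\times\bbG_m^{d(s+1)})$. The Greenberg transform of a smooth surjection with geometrically irreducible fibers is a perfectly smooth surjection with irreducible fibers. Hence, for large $l'$, we have a map
\begin{equation}\label{toV}
\calN/K_{l'}^{s+1}\to\Gr_n(V)
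\end{equation}
that is perfectly smooth and surjective with irreducible fibers. This proves the nonemptiness criterion.

For (1) we pass to finite level. Let $K_l'$ denote the principal congruence subgroups of $K'$. Choose $l_0$, then $l$, then $l'$, so that
\[K_{l'}\subset K_l'\subset K_{l_0}\subset H_\infty\cap K_n.\]
Define
\[Z=\{(g_0,(h_j))\in\GL_d(\brF)\times\calN:\ g_0^{-1}\rho(g_0)\in K_l'h\tau\}/K_{l'}^{s+2},\]
where $K_{l'}$ acts on each coordinate by right translation. The condition is invariant under this action, because $K_{l'}$ is normal in $K$, $K_l'$ is normal in $K'$, and $h\tau\in K'$.

\emph{The map to $\Gr_n(V)$.} By Lang's theorem, the set of $g$ with $g^{-1}\rho(g)\in K'$ is $JK'$, a disjoint union of copies of $K'$. The projection $Z\to\calN/K_{l'}^{s+1}$ is a base change of
\[JK'/K_{l'}\to K'/K_l',\qquad g\mapsto g^{-1}\rho(g).\]
On each copy of $K'/K_{l'}$, this map is a quotient map followed by the Lang isogeny of $K'/K_l'$. So it is perfectly smooth and surjective. Its geometric fibers have the form $JgK_l'/K_{l'}$, and $J$ permutes their components transitively. We compose the projection with \eqref{toV}.

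\emph{The map to $X$.} Put $g_j=g_0h_1\cdots h_j$ for $j\le s$. Since $K_l'\subset K_{l_0}$ and $K_{l_0}$ is normal in $K$, we have
\[g_s^{-1}\rho(g_0)\in K_{l_0}h_{s+1}\tau\subset\calG_{s+1}\tau.\]
This defines a map $Z\to Y/K_{l'}^{s+1}$. Over a given element of $Y$, the only remaining datum is $h$. It ranges freely over $K_l'\,g_0^{-1}\rho(g_0)\tau^{-1}$ modulo $K_{l'}$. Indeed, the corner condition holds for all such $h$, by Proposition \ref{newton} and the inclusion $K_l'\subset K_n$. So, locally on the base, this map is a product with the perfect affine space $K_{l'}\backslash K_l'$. By Proposition \ref{tube}, the map $Y/K_{l'}^{s+1}\to X$ is a torsor under the connected group $(H_\infty/K_{l'})^{s+1}$. Thus $Z\to X$ is perfectly smooth, surjective and $J$-equivariant, with irreducible fibers.

Perfectly smooth maps are open. The descriptions of the fibers therefore give the bijections on components. \qed

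\section{Applications}

\subsection{Dependence on the local field}

\begin{proof}[Proof of Corollary \ref{field}]
(1) Present $V=\Spec\bbZ$ by equations as in Lemma \ref{encode} that force some variable $\xi_a$ to equal $p$. The third entry of the line $X_a$ is an arbitrary entry, so it contributes two elementary matrices. Replace them by a single one with $f_j=n$. Keep all other $f_j$ equal to $0$, and take $N=2n$.

By Propositions \ref{tube} and \ref{newton}, the resulting variety is nonempty exactly when the configuration exists over $\calO/\varpi^{2n}$ with that entry in $\varpi^n\calO^\times$. The entry is a unit times $\xi_a=p$. So the condition is $v(p)=n$. For $P=K$, Remark \ref{scale} shows that the pair for $n$ can be taken to be $n$ times the pair for $1$.

(2) Apply Theorem \ref{main} with $V=\Spec\bbF_p$ and $n=2$.

(3) Apply it with $n=1$ and $V=\Spec\bbZ/a$ or $V=\Spec\bbZ[1/a]$.

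(4) Suppose that $F$ and $F'$ give the same set. By (3) they have the same residue characteristic $p$. By (1), either both have characteristic $p$, or both are extensions of $\bbQ_p$ with the same ramification index $e$. In the first case $\brF$ and $\brF'$ are both isomorphic to $\overline{\bbF}_p(\!(t)\!)$.

In the second case, Krasner's lemma gives a monic $g\in\bbZ[\xi]$ with $F\cong\bbQ_p[\xi]/(g)$. Theorem \ref{main} for $V=\Spec\bbZ[\xi]/(g)$ shows that $g$ has a root in the integers of $\brF'$ modulo every power of the maximal ideal. By Hensel's lemma it has a root in $\brF'$. So $\brF'$ contains a compositum of $F$ and $\breve{\bbQ}_p$. This compositum is isomorphic to $\brF$ and has degree $e$ over $\breve{\bbQ}_p$, so it equals $\brF'$.
\end{proof}

\subsection{Supersingular modules}

\begin{proof}[Proof of Corollary \ref{pdiv}]
Take $P=K$ and the pair $(x,y)=(x_n,y_n)$ of Theorem \ref{main}, and write $R_0$ for its period. The proof of the theorem applies to the sequences in \eqref{seq} when $\rho$ is any positive power of $\sigma$. Choose $\ell\ge1$ such that all entries of $x$ lie in $[-\ell,\ell]$. Put $k=2\ell$, $R=kR_0$ and $\rho=\sigma^R$.

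As in \S2.1, supersingular modules of rank $dR$ correspond to sequences of lattices $(\Lambda_t)_{t\in\bbZ}$ in $\brF^d$ with
\[\varpi\Lambda_t\subset\Lambda_{t+1}\subset\Lambda_t,\qquad\Lambda_{t+R}=\varpi^{\ell R_0}\rho(\Lambda_t).\]
Here we use that $\varphi^R$ has the integer slope $\ell R_0$ on each graded piece. The elementary divisors in question are $\inv(\Lambda_t,\Lambda_{t+k})$ and $\inv(\Lambda_t,\Lambda_{t+3k})$.

A sequence $(L_i)$ with positions $x,y$ and with $L_{i+R_0}=\rho(L_i)$ gives such a sequence by the formula
\[\Lambda_{ki+j}=\varpi^{\ell i}\big(\varpi^jL_i+\varpi^\ell L_{i+1}\big),\qquad0\le j\le k.\]
Each of its invariants depends on five consecutive $L_i$, hence on at most two consecutive triples in the proof of Proposition \ref{tube}. Up to $\GL_d(\brF)$, these triples consist either of fixed diagonal lattices, or of $Q_j,C_j,D_j$ and $u_{a_jb_j}(1)Q_j$. In the latter case $u_{a_jb_j}(1)$ fixes $C_j$ and $D_j$. So each $\Lambda_t$ involved is a fixed diagonal lattice or the image of one under $u_{a_jb_j}(1)$. The relative positions of these lattices depend neither on the sequence nor on $F$. We define $\alpha_i$ and $\beta_i$ by them.

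If $V(\calO/\varpi^n)\neq\emptyset$, this gives a supersingular module with these invariants. Conversely, given such a module, the lattices $L_i=\varpi^{-\ell i}\Lambda_{ki}$ have the positions $x$ and $y$ and satisfy $L_{i+R_0}=\rho(L_i)$. Hence $V(\calO/\varpi^n)\neq\emptyset$.
\end{proof}

\end{document}
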